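# Microreversibility at finite times: a uniform fluctuation theorem for the currents in transistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Markov jump model of a transistor in which arbitrarily many electrons and holes diffuse, recombine, and interact through the Poisson equation. The fluctuation theorem for its currents has so far been stated in the long-time limit. We prove a version valid at every time $t>0$, in the steady state at any bias. The logarithm of the ratio of the probabilities of opposite charge transfers $\pm\mathbf Z$ differs from $\mathbf A\cdot\mathbf Z$, where $\mathbf A$ are the applied affinities, by at most a constant times $\sqrt{|\mathbf Z|\ln(2+|\mathbf Z|/t)}$. The applied affinities thus govern large fluctuations at any fixed time, which is false for independent carriers. At long times, we determine the deviation up to $O(1/t)$. At the mean currents, it tends to minus a Rényi divergence between the steady state and equilibrium, and this limit is nonzero at every nonzero bias. The results hold for any number of ports, with or without the displacement currents. We also prove that the cumulant generating function is analytic, which establishes the nonlinear response relations at all orders for this model.

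## I. Introduction

A transistor amplifies because the current through one of its ports controls the current through another. This happens at voltages well above $k_{\rm B}T/e$, where linear response theory no longer applies. Microreversibility is then expressed by the fluctuation theorem [1, 2]. For the charges $\mathbf Z$ transferred during a time $t$ under the affinities $\mathbf A$, it reads

$$
\frac{P(\mathbf Z,t)}{P(-\mathbf Z,t)}\simeq \exp(\mathbf A\cdot\mathbf Z)\qquad (t\to\infty). \tag{1}
$$

It leads to the Onsager relations and to their nonlinear generalizations [3, 4]. Gu and Gaspard [5] built a spatially extended stochastic model of the $n$-$p$-$n$ transistor and obtained Eq. (1) for it from the cycle decomposition of Refs. [2, 6]. They tested it by simulation, together with the response relations up to second order.

Equation (1) concerns only the leading exponential order at long times. The general identities available at finite times involve the internal state of the system [7] or an equilibrium initial ensemble [8, 9]. For the currents alone in a steady state, finite-time relations are known for linear kinetics, where the applied affinity is replaced by a time-dependent one [10, 11]. The work closest to ours is Ref. [12]. It gives finite-time relations for transistor models with constant or linear rates, and only the asymptotic relation for a nonlinear model. Moreover, the usual derivation of Eq. (1) discards boundary terms. If the state space is unbounded, as it is for the transistor, these terms can destroy the symmetry [13, 14]. The mathematical background is reviewed in Ref. [15].

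The purpose of this paper is to control the boundary terms in the full interacting model of Ref. [5]. We show that the Coulomb interaction and the recombination make them sublinear in the transferred charge. As a result, the fluctuation theorem holds with the applied affinities whenever this charge is large, even if the time is kept fixed. We also find the exact long-time correction to Eq. (1).

The model is defined in Sec. II. Section III contains the two main theorems and their consequences. The response properties are treated in Sec. IV, and Sec. V concludes. The estimates on the steady state and the spectral analysis are given in the appendices.

## II. Stochastic description of transistors

### A. The device

We take the jump process of Appendix A of Ref. [5] and place it on an arbitrary finite network. Charges are measured in units of $e$ and energies in units of $k_{\rm B}T$.

The semiconductor is divided into $L$ cells of equal volume. It has contacts $\alpha=1,\dots,d$ and a reference contact $E$, the emitter, at zero potential. Carriers move along *links*, each joining two cells or a cell and a contact. We assume that the cells form a connected graph, that every contact has a link, and that no cell is linked to two contacts. Every link $\{i,j\}$ has a capacitance $c_{ij}>0$. Further capacitors are allowed between cells, or between a cell and an insulated gate at fixed potential. The transistor of Ref. [5] is a chain with $d=2$.

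A state $x=(n_i,p_i)_{i=1}^L\in\mathbb N^{2L}$ lists the numbers of electrons and holes. The empty state is denoted by $\emptyset$. We write

$$
q_i=p_i-n_i,\qquad |q|=\sum_i|q_i|,\qquad |x|=\sum_i(n_i+p_i).
$$

The discrete Poisson equation states that $\sum_jc_{ij}(\phi_i-\phi_j)$ equals $q_i$ plus the fixed charge of the dopants. Its solution on the cells is $\phi=\mathsf C^{-1}q+\phi^0$, where $\mathsf C$ is the positive definite capacitance matrix and $\phi^0$ is the potential of the empty device. We set

$$
\|q\|^2=q\cdot\mathsf C^{-1}q,\qquad U(q)=\tfrac12\|q\|^2+\phi^0\cdot q .
$$

### B. The Markov jump process

A hop of a carrier of charge $s=\pm1$ from $i$ to $j$ changes $q$ by $\xi=s(1_j-1_i)$. Here $1_i$ is the unit vector of cell $i$, and is zero if $i$ is a contact. The rate of the hop is

$$
w=\gamma^s_{ij}\,N\,\psi(u),\qquad \psi(u)=\frac{u}{e^u-1},\qquad u=s(\phi_j-\phi_i)+\tfrac12\|\xi\|^2, \tag{2}
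$$

where $\gamma^s_{ij}=\gamma^s_{ji}>0$, and $N$ is $p_i$ for holes and $n_i$ for electrons. At every contact, these numbers have fixed values with $\bar n_\alpha\bar p_\alpha=\nu^2>0$. In cell $i$, pairs are generated at the rate $r_i\nu^2$ and recombine at the rate $r_in_ip_i$, with $r_i>0$. The affinities are

$$
A_\alpha=\phi_\alpha+\ln(\bar p_\alpha/\bar p_E)=\phi_\alpha-\ln(\bar n_\alpha/\bar n_E).
$$

We denote a transition by $\tau:x\to x'$, its reverse by $\bar\tau$, and the total escape rate from $x$ by $W(x)$. The process $X_t$ is irreducible.

Throughout, $K$ and $k$ are positive constants that may change from line to line. They may depend on the device and the bias, but not on $x$, $t$, or $\mathbf Z$.

### C. Transferred charges and local detailed balance

Let $\mathbf Z^0\in\mathbb Z^d$ be the net charges entering through the contacts $1,\dots,d$ during $[0,t]$. We consider the counts

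$$
\mathbf Z=\mathbf Z^0+\mathbf f(X_t)-\mathbf f(X_0). \tag{3}
$$

The bare currents correspond to $\mathbf f=0$. To include the displacement currents, one adds the change of the charge $-h_\alpha\cdot q$ induced on contact $\alpha$, where $h_\alpha=\mathsf C^{-1}(c_{i\alpha})_{i=1}^L$ [16]. We take $f_\alpha$ to be this induced charge rounded to the nearest integer, so that the total charge is read with a resolution of one elementary charge. In both cases, $\mathbf f$ is an integer-valued function of $q$ that is linear up to a bounded error. The increments $\mathbf z^0_\tau$ and $\mathbf z_\tau$ of $\mathbf Z^0$ and $\mathbf Z$ take finitely many values.

Define the probability distributions

$$
\mathcal P_0(x)\propto e^{-U(q)}\prod_i\frac{\bar n_E^{\,n_i}\,\bar p_E^{\,p_i}}{n_i!\,p_i!},\qquad
\mathcal P_{\rm eq}(x)\propto\mathcal P_0(x)\,e^{-\mathbf A\cdot\mathbf f(x)} . \tag{4}
$$

For the bare currents, $\mathcal P_{\rm eq}$ is the equilibrium reached if only the emitter exchanges carriers. For the total currents it is, up to the rounding, the equilibrium at zero applied voltages.

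Reversing a hop changes $u$ into $-u$, and $\psi(u)=e^{-u}\psi(-u)$. Furthermore, $u=\Delta U$ for a hop between cells, and $u=\Delta U-s\phi_\alpha$ for an injection from contact $\alpha$. Substitution in the rates gives the local detailed balance conditions

$$
\mathcal P_0(x)\,w_\tau=\mathcal P_0(x')\,w_{\bar\tau}\,e^{\mathbf A\cdot\mathbf z^0_\tau},\qquad
\mathcal P_{\rm eq}(x)\,w_\tau=\mathcal P_{\rm eq}(x')\,w_{\bar\tau}\,e^{\mathbf A\cdot\mathbf z_\tau}. \tag{5}
$$

## III. Fluctuation theorem for currents

### A. Generalities

The steady state is not known explicitly. The following estimate, proved in Appendix B, replaces an explicit formula.

**Proposition.** *The process does not explode and has a unique stationary distribution $\mathcal P_{\rm st}$. Let $\rho=\mathcal P_{\rm st}/\mathcal P_{\rm eq}$. If $\mathbf A=0$, then $\rho=1$. If $\mathbf A\neq0$, then*

$$
|\ln\rho(x)|\le\Gamma_0|\mathbf A|\,\|q\|+K\ln(2+|x|), \tag{6}
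$$

*where $\Gamma_0$ depends only on the network of links and capacitors. Moreover, the Rényi divergence of order two,*

$$
\mathcal D=\ln\sum_x\frac{\mathcal P_{\rm st}(x)^2}{\mathcal P_{\rm eq}(x)}, \tag{7}
$$

*is then finite and strictly positive.*

Thus $\ln\rho$ grows at most like the square root of the electrostatic energy, plus a logarithm of the number of carriers.

From now on, $P(\mathbf Z,t)$ and $\langle\cdot\rangle$ refer to the steady state. The deviation from Eq. (1) is

$$
\Delta(\mathbf Z,t)=\ln\frac{P(\mathbf Z,t)}{P(-\mathbf Z,t)}-\mathbf A\cdot\mathbf Z .
$$

By Eq. (5), the weight of a reversed trajectory is that of the original one multiplied by $e^{-\mathbf A\cdot\mathbf Z}\rho(X_t)/\rho(X_0)$, as in Ref. [7]. Summing over the trajectories with a given count, we get

$$
e^{-\Delta(\mathbf Z,t)}=\Big\langle\frac{\rho(X_t)}{\rho(X_0)}\;\Big|\;\mathbf Z\Big\rangle . \tag{8}
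$$

### B. The fluctuation theorem at all times

**Theorem 1.** *For every bias, every $t>0$, and every $\mathbf Z\in\mathbb Z^d$, we have $P(\mathbf Z,t)>0$ and*

$$
|\Delta(\mathbf Z,t)|\le\Gamma\,|\mathbf A|\sqrt{\ln\frac{M}{P(\mathbf Z,t)}}, \tag{9}
$$

$$
|\Delta(\mathbf Z,t)|\le K\sqrt{|\mathbf Z|\,\ln\Big(2+\frac{|\mathbf Z|}{t}\Big)} . \tag{10}
$$

*The constants $M$ and $K$ do not depend on $t$ or $\mathbf Z$. The constant $\Gamma$ depends only on the network of links and capacitors.*

*Proof.* We begin with a lower bound on $P$. Starting from $\emptyset$, a single hole can be carried from any contact $\alpha$ to the emitter, or back. Any $\mathbf Z$ is therefore produced by a closed path of $N\le K|\mathbf Z|$ jumps among states with at most one carrier. There are finitely many such states, so

$$
\operatorname{Prob}(\mathbf Z,\,X_t=\emptyset\mid X_0=\emptyset)\ge e^{-Kt}\,\frac{(kt)^N}{N!}>0 . \tag{11}
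$$

Multiplying by $\mathcal P_{\rm st}(\emptyset)$ and using $N!\le N^N$, we find

$$
-\ln P(\mathbf Z,t)\le K(1+t)+K|\mathbf Z|\ln(2+|\mathbf Z|/t). \tag{12}
$$

If $\mathbf A=0$, then $\Delta=0$ by Eq. (8). Otherwise, let $\sigma=2\Gamma_0|\mathbf A|$. Equations (4) and (6) give

$$
\frac{(\ln\rho)^2}{2\sigma^2}\le\frac{\|q\|^2}{4}+K(1+|x|),\qquad
\mathcal P_{\rm st}(x)\le\frac{e^{-\|q\|^2/2+K(1+|x|)}}{\prod_in_i!\,p_i!}.
$$

Hence $\langle\exp[(\ln\rho)^2/2\sigma^2]\rangle\le M$ for some finite $M$, which we choose with $\ln M\ge2\sigma^2$.

Let $\zeta=|\ln\rho(X_0)|+|\ln\rho(X_t)|$. By convexity and stationarity, $\langle e^{\zeta^2/8\sigma^2}\rangle\le M$ for all $t$. Conditioning on the count gives

$$
\langle e^{\zeta^2/8\sigma^2}\mid\mathbf Z\rangle\le e^{S},\qquad S=\ln\frac{M}{P(\mathbf Z,t)} .
$$

For $0<\epsilon\le1$, we have $\zeta\le\epsilon\zeta^2/8\sigma^2+2\sigma^2/\epsilon$. Jensen's inequality then yields

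$$
\ln\langle e^{\zeta}\mid\mathbf Z\rangle\le\epsilon S+2\sigma^2/\epsilon .
$$

The choice $\epsilon=\sigma\sqrt{2/S}\le1$ makes the right-hand side equal to $\sigma\sqrt{8S}$. The average in Eq. (8) lies between $\langle e^\zeta|\mathbf Z\rangle^{-1}$ and $\langle e^\zeta|\mathbf Z\rangle$. This proves Eq. (9) with $\Gamma=4\sqrt2\,\Gamma_0$.

For Eq. (10), we may suppose that $\mathbf Z\ne0$, since $\Delta(0,t)=0$. Theorem 2 below, whose proof does not use Eq. (10), provides $t_0$ such that $\Delta$ is bounded for $t\ge\max(t_0,|\mathbf Z|)$. This gives Eq. (10) in that range. In the remaining range, $1+t\le K|\mathbf Z|$, and Eq. (10) follows from Eqs. (9) and (12). ∎

In particular, for every $t_1>0$, however small,

$$
\ln\frac{P(\mathbf Z,t)}{P(-\mathbf Z,t)}=\mathbf A\cdot\mathbf Z+O\big(\sqrt{|\mathbf Z|\ln|\mathbf Z|}\big)\qquad(|\mathbf Z|\to\infty), \tag{13}
$$

uniformly in $t\ge t_1$.

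Local detailed balance alone does not imply Eq. (13), as the linear models of Refs. [10–12] show. Consider one cell with independent carriers. They are injected at the rates $b_1\neq b_E$, and each leaves through either contact at unit rate. The count at contact 1 is the difference of two independent Poisson variables with means

$$
m_+=\tfrac12b_1t+\tfrac14b_1(1-e^{-2t}),\qquad m_-=\tfrac12b_Et+\tfrac14b_1(1-e^{-2t}).
$$

The logarithmic ratio is $Z\ln(m_+/m_-)$, whereas $A=\ln(b_1/b_E)$. The deviation is therefore linear in $Z$ at every finite time.

### C. The long-time limit

Let $G_t(\boldsymbol\lambda)=\langle e^{-\boldsymbol\lambda\cdot\mathbf Z}\rangle$.

**Theorem 2.** *At every bias, the following statements hold.*

*(i) $G_t(\boldsymbol\lambda)$ is finite for all $\boldsymbol\lambda$. There are real analytic functions $Q$ and $g>0$ on $\mathbb R^d$ such that*

$$
G_t(\boldsymbol\lambda)=e^{-tQ(\boldsymbol\lambda)}\big[g(\boldsymbol\lambda)+O(e^{-kt})\big],\qquad Q(\boldsymbol\lambda)=Q(\mathbf A-\boldsymbol\lambda). \tag{14}
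$$

*The estimate is uniform in a complex neighborhood of any compact subset of $\mathbb R^d$, with $k$ depending on that subset. The function $Q$ is the same with and without the displacement currents. Its Hessian is negative definite, and $\nabla Q$ maps $\mathbb R^d$ onto itself, with an analytic inverse $\boldsymbol\lambda(\mathbf j)$.*

*(ii) For every $R>0$, uniformly for $|\mathbf Z|\le Rt$ as $t\to\infty$,*

$$
\Delta(\mathbf Z,t)=\Phi(\mathbf Z/t)+O(1/t),\qquad
\Phi(\mathbf j)=\ln\frac{g(\boldsymbol\lambda(\mathbf j))}{g(\mathbf A-\boldsymbol\lambda(\mathbf j))}. \tag{15}
$$

*(iii) At the mean currents $\mathbf J=\nabla Q(0)$, we have $\Phi(\mathbf J)=-\mathcal D$.*

The proof is given in Appendix C. It follows the spectral route to exact large-deviation asymptotics [17, 18]. The property of the transistor that makes this possible is that the escape rate grows quadratically with the number of carriers, while the symmetrized transition rates grow at most linearly.

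### D. Consequences

In this subsection, $\mathbf A\ne0$.

*No exact relation with an effective affinity.* Suppose that, at some time $t>0$, we had $P(\mathbf Z,t)=e^{\mathbf A(t)\cdot\mathbf Z}P(-\mathbf Z,t)$ for all $\mathbf Z$. Equation (13) would force $\mathbf A(t)=\mathbf A$, and Eq. (8) would give $\langle\rho(X_t)/\rho(X_0)\rangle=1$. The logarithm of this ratio has zero mean by stationarity. Equality in Jensen's inequality would thus imply $\rho(X_t)=\rho(X_0)$ almost surely. By irreducibility, $\rho$ would be constant, which contradicts $\mathcal D>0$. The exact finite-time relations of Refs. [10, 11] therefore do not extend to the interacting transistor, at any time.

*Rate of convergence.* If $\mathbf Z-\mathbf Jt$ stays bounded, Theorem 2 gives

$$
\frac{P(\mathbf Z,t)}{P(-\mathbf Z,t)}=e^{\mathbf A\cdot\mathbf Z-\mathcal D}\,[1+O(1/t)] . \tag{16}
$$

The quotient of the two sides of Eq. (1) thus tends to $e^{-\mathcal D}<1$. Since $Q$ is strictly concave and $Q(0)=Q(\mathbf A)=0$, we have $\mathbf A\cdot\mathbf J>0$. An affinity measured at the mean currents is too small by the relative amount $\mathcal D/(t\,\mathbf A\cdot\mathbf J)$ to leading order. Exponential fits of the kind used in Ref. [5] cannot describe this quantity at long times.

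*Entropy production.* The irreversibility visible in the counts is

$$
\sum_{\mathbf Z}P(\mathbf Z,t)\ln\frac{P(\mathbf Z,t)}{P(-\mathbf Z,t)}=t\,\mathbf A\cdot\mathbf J-\mathcal D+O(1/t). \tag{17}
$$

Indeed, $\langle\mathbf Z\rangle=\mathbf Jt$ by stationarity. By Eq. (14), the covariance of $\mathbf Z$ is $O(t)$ and the event $|\mathbf Z-\mathbf Jt|>t$ has exponentially small probability. Its contribution to $\langle\Delta\rangle$ is exponentially small by Eq. (10) and the Cauchy–Schwarz inequality. On its complement, we use Eq. (15) and expand $\Phi$ to second order around $\mathbf J$. This gives Eq. (17). The entropy production that the counts miss therefore saturates at $k_{\rm B}\mathcal D$, and $\mathcal D$ can be obtained from measurements at the ports.

*A relation without prefactor.* The function $\Phi$ cancels between two observation times. Uniformly for $|\mathbf Z|\le Rt$,

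$$
\frac{P(2\mathbf Z,2t)\,P(-\mathbf Z,t)}{P(-2\mathbf Z,2t)\,P(\mathbf Z,t)}=e^{\mathbf A\cdot\mathbf Z}\,[1+O(1/t)] . \tag{18}
$$

## IV. Linear and nonlinear response properties

We now vary the affinities through the potentials of the contacts, at fixed reservoir densities. The response relations of Refs. [3, 4] are obtained by differentiating the symmetry of $Q$, so they require regularity in $\mathbf A$. This is proved in Appendix C.5.

**Theorem 3.** *The function $Q(\boldsymbol\lambda;\mathbf A)$ is jointly real analytic on $\mathbb R^d\times\mathbb R^d$.*

All the cumulants thus have convergent expansions around any working point, and the relations of Refs. [3, 4] hold at every order around equilibrium.

We recall how the first two orders follow. The function $F(\boldsymbol\mu;\mathbf A)=Q(\mathbf A/2+\boldsymbol\mu;\mathbf A)$ is even in $\boldsymbol\mu$. The mean currents are $J_\alpha=\partial_\alpha F$ and the diffusivities are $D_{\alpha\beta}=-\frac12\partial_\alpha\partial_\beta F$, where the derivatives are taken in $\boldsymbol\mu$ at $\boldsymbol\mu=-\mathbf A/2$. Expanding both around $\boldsymbol\mu=0$ gives

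$$
J_\alpha(\mathbf A)=\sum_\beta D_{\alpha\beta}(\mathbf A)A_\beta+O(|\mathbf A|^3).
$$

At $\mathbf A=0$, it follows that

$$
\frac{\partial J_\alpha}{\partial A_\beta}=D_{\alpha\beta}=\frac{\partial J_\beta}{\partial A_\alpha},\qquad
\frac{\partial^2J_\alpha}{\partial A_\beta\,\partial A_\gamma}=\frac{\partial D_{\alpha\beta}}{\partial A_\gamma}+\frac{\partial D_{\alpha\gamma}}{\partial A_\beta}. \tag{19}
$$

These are the relations tested numerically in Ref. [5].

## V. Conclusion and perspectives

We have proved a steady-state fluctuation theorem for the interacting transistor that covers all observation times and all values of the transferred charges. Recombination removes the influence of the stored neutral pairs up to a logarithm. The stored net charge enters the boundary term at most linearly, while its fluctuations have Gaussian tails. Together, these facts give the square-root bound of Theorem 1. At long times, the deviation converges to a function of the currents whose value at the mean currents is minus the Rényi divergence (7).

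The results concern the jump process on a fixed finite network. We have not shown that the constants are uniform in the continuum limit, and we have not treated the Langevin approximation used in simulations. At short times, the bound is informative only for rare fluctuations. Equation (16) shows that the deviation does not vanish, but whether the exponent $1/2$ in Eq. (13) is optimal at fixed time remains open.

## Appendix A: Electrostatic estimates

By Eq. (2), $u=q\cdot\mathsf C^{-1}\xi+O(1)$. We call a hop *discharging* if

$$
q\cdot\mathsf C^{-1}\xi\le-\|\xi\|^2 .
$$

Every other hop has $u\ge-K$. Since $\psi$ is decreasing, its rate is at most $K(1+|x|)$.

### 1. Existence of a fast hop

Let $\eta=\mathsf C^{-1}q$, extended by zero on contacts and gates, so that $q_i=\sum_jc_{ij}(\eta_i-\eta_j)$. For $q\ne0$, choose the sign $s$ such that $\max s\eta>0$. This maximum is attained only on cells. By connectedness, one maximizing cell $i$ is linked to a node $j$ that is not maximizing. Then $s(\eta_i-\eta_j)>0$ and $sq_i\ge c_{ij}\,s(\eta_i-\eta_j)>0$.

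Consider the function

$$
q\mapsto\max_{s,i,j}\;\min\{sq_i,\ s(\eta_i-\eta_j)\},
$$

where $i$ is a cell linked to $j$. It is continuous, positively homogeneous of degree one, and positive for real $q\ne0$. By compactness, it is at least $k|q|$.

Hence some hop has at least $k|q|$ carriers available and satisfies $q\cdot\mathsf C^{-1}\xi\le-k|q|$. Since $\psi(u)\ge-u$, for large $|q|$ *this hop is discharging and has a rate of at least $k|q|^2$.*

Let $m=\sum_i\min(n_i,p_i)$. Then $|x|=|q|+2m$, and the total recombination rate is at least $km^2$. The generation rate is a positive constant, so

$$
W(x)\ge k(1+|x|)^2 . \tag{A1}
$$

### 2. The charge that the capacitors can move

Equip $\mathbb R^L$ with the scalar product $q\cdot\mathsf C^{-1}q'$. For a link $\ell=\{i,j\}$, let $\xi_\ell=1_j-1_i$ and

$$
\Pi_\ell q=q-a_\ell(q)\,\xi_\ell,\qquad a_\ell(q)=\frac{q\cdot\mathsf C^{-1}\xi_\ell}{\|\xi_\ell\|^2}.
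$$

This orthogonal projection describes a short circuit of the link, which moves the charge $|a_\ell(q)|$. We need the fact that any sequence of such projections has bounded length. It is contained in results of Güntürk and Thao [19], and we include a short proof.

**Lemma.** *There is a constant $B$ such that every sequence $q^{(l)}=\Pi_{\ell_l}q^{(l-1)}$, $l=1,\dots,N$, satisfies*

$$
\sum_l\|q^{(l)}-q^{(l-1)}\|\le B\sqrt\delta,\qquad \delta=\|q^{(0)}\|^2-\|q^{(N)}\|^2 .
$$

*Proof.* By orthogonality, $\delta$ is the sum of the squared step lengths. We use induction on the set $\mathcal E$ of allowed links, the empty set being trivial. Suppose that $B'$ works for all proper subsets of $\mathcal E$. We may assume that $q^{(0)}$ lies in the span of the $\xi_\ell$ with $\ell\in\mathcal E$, because the orthogonal component never changes.

Cut the sequence into successive shortest blocks that use every link of $\mathcal E$, followed by a remainder that does not. If there is no block, the induction hypothesis applies. A block without its last step uses a proper subset of $\mathcal E$. If its loss of squared norm is $\delta'$, its length is thus at most $(B'+1)\sqrt{\delta'}$.

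A block visits every hyperplane $\xi_\ell^\perp$ with $\ell\in\mathcal E$. Its starting point $y$ is therefore within the distance $(B'+1)\sqrt{\delta'}$ of each of them. The largest of these distances is a norm on the span, so $\|y\|\le B''\sqrt{\delta'}$ for a constant $B''>1$. Each block consequently multiplies the squared norm by at most $1-1/B''^2$.

The length of each block, and of the remainder, is at most $B'+1$ times its initial norm. Summing a geometric series bounds the total length by a constant times $\|q^{(0)}\|$. Finally, the first block gives $\|q^{(0)}\|\le B''\sqrt\delta$. ∎

Define the largest charge that successive short circuits can move,

$$
\mathcal N(q)=\sup_{N;\,\ell_1,\dots,\ell_N}\ \sum_{l=1}^N\big|a_{\ell_l}(\Pi_{\ell_{l-1}}\cdots\Pi_{\ell_1}q)\big|\ \le\ \frac{B\,\|q\|}{\min_\ell\|\xi_\ell\|}. \tag{A2}
$$

As a supremum of seminorms, $\mathcal N$ is a seminorm. By its definition, $\mathcal N(q)\ge|a_\ell(q)|+\mathcal N(\Pi_\ell q)$.

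For a discharging hop along $\ell$, we have $|a_\ell(q)|\ge1$ and

$$
q+\xi=\Big(1-\frac1{|a_\ell(q)|}\Big)q+\frac1{|a_\ell(q)|}\,\Pi_\ell q .
$$

Convexity then gives

$$
\mathcal N(q+\xi)\le\mathcal N(q)-1 . \tag{A3}
$$

## Appendix B: The steady state

### 1. A Lyapunov function

Take $\theta=2|\mathbf A|$ if $\mathbf A\ne0$, and $\theta=1$ otherwise. Let

$$
V(x)=e^{\theta\mathcal N(q)}(1+|x|)^\kappa ,
$$

where $\kappa>0$ is chosen below. For $\boldsymbol\lambda\in\{0,\pm\mathbf A\}$, consider

$$
\frac{\mathcal L_{\boldsymbol\lambda}V(x)}{V(x)}=\sum_{\tau:x\to x'}w_\tau\Big[e^{-\boldsymbol\lambda\cdot\mathbf z^0_\tau}\frac{V(x')}{V(x)}-1\Big].
$$

Put $\epsilon=(\theta-|\mathbf A|)/2$. When $|x|$ exceeds a threshold depending on $\kappa$, every transition multiplies $(1+|x|)^\kappa$ by at most $e^\epsilon$. There are then three kinds of terms.

- For a discharging hop, the bracket is at most $e^{-\epsilon}-1<0$, by Eq. (A3). For large $|q|$, one such hop has a rate of at least $k|q|^2$.
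- The other hops and the generation events have a total rate of at most $K(1+|x|)$. Their brackets are bounded independently of $\kappa$, because $\mathcal N(q+\xi)\le\mathcal N(q)+\mathcal N(\xi)$.
- For a recombination, the bracket is $[1-2/(1+|x|)]^\kappa-1$, which is at most $-\kappa/(1+|x|)$ once $1+|x|\ge2\kappa$.

Therefore

$$
\frac{\mathcal L_{\boldsymbol\lambda}V}{V}\le K(1+|x|)-k|q|^2-k\kappa\,\frac{m^2}{1+|x|},
$$

with $K$ and $k$ independent of $\kappa$. Either $|q|\ge|x|/2$ or $m\ge|x|/4$. Choosing first $\kappa$ and then $R$ large, we obtain

$$
\mathcal L_{\boldsymbol\lambda}V\le-V\qquad\text{outside }\mathcal B=\{x:|x|\le R\}. \tag{B1}
$$

We use the Foster–Lyapunov criterion [20]: an irreducible jump process is nonexplosive and positive recurrent if its generator satisfies $\mathcal LV\le-V$ outside a finite set, for some $V\ge1$ tending to infinity. Equation (B1) with $\boldsymbol\lambda=0$ thus gives the existence and uniqueness of $\mathcal P_{\rm st}$. If $\mathbf A=0$, Eq. (5) shows that $\mathcal P_{\rm st}=\mathcal P_{\rm eq}$.

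### 2. Comparison with equilibrium

Let $T$ be the hitting time of $\mathcal B$, and let $\mathbb E_x$ denote the average for the process started at $x$. By Eq. (B1), $e^{\pm\mathbf A\cdot\mathbf Z^0}V(X)$, stopped at $T$, is a nonnegative supermartingale along the sequence of jumps. Since $V\ge1$, Fatou's lemma gives $\mathbb E_x\,e^{\pm\mathbf A\cdot\mathbf Z^0(T)}\le V(x)$. The product of these two averages is at least one, so

$$
V(x)^{-1}\le\mathbb E_x\,e^{-\mathbf A\cdot\mathbf Z^0(T)}\le V(x). \tag{B2}
$$

The chain of jumps is recurrent, with invariant measure $W\mathcal P_{\rm st}$. For such a chain, the measure of $x\notin\mathcal B$ equals the expected number of visits to $x$ before the return to $\mathcal B$, when the starting point is weighted by the same measure on $\mathcal B$ [21, Chap. 10]. Thus

$$
\mathcal P_{\rm st}(x)=\sum\mathcal P_{\rm st}(x_0)\prod_{l=1}^N\frac{w_{\tau_l}}{W(x_l)},
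$$

where the sum runs over the paths $x_0\to\dots\to x_N=x$ that have only $x_0$ in $\mathcal B$. Reversing each path with Eq. (5), we find

$$
\frac{\mathcal P_{\rm st}(x)}{\mathcal P_0(x)}=\mathbb E_x\Big[\frac{\mathcal P_{\rm st}(X_T)}{\mathcal P_0(X_T)}\,e^{-\mathbf A\cdot\mathbf Z^0(T)}\Big].
$$

The set $\mathcal B$ is finite, so Eq. (B2) implies $|\ln(\mathcal P_{\rm st}/\mathcal P_0)|\le\ln V+K$ for all $x$. We also have $|\mathbf f|\le\Gamma_1\|q\|+K$, where $\Gamma_1$ depends only on the capacitances. With Eq. (A2), this proves Eq. (6), with

$$
\Gamma_0=\frac{2B}{\min_\ell\|\xi_\ell\|}+\Gamma_1 .
$$

The finiteness of $\mathcal D$ follows from Eqs. (4) and (6).

### 3. Positivity of $\mathcal D$

By the Cauchy–Schwarz inequality, $\mathcal D\ge0$, with equality only if $\mathcal P_{\rm st}=\mathcal P_{\rm eq}$. Suppose that this equality holds. Stationarity and Eq. (5) then give

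$$
\sum_{\tau:x\to x'}w_\tau\,(e^{-\mathbf A\cdot\mathbf z_\tau}-1)=0\qquad\text{for all }x .
$$

Adding a pair to cell $i$ does not change $q$. Subtracting the equations for the two states, we get, for every $q\in\mathbb Z^L$,

$$
\sum_{\text{hops from }i}\gamma^s_{ij}\,\psi(u)\,(e^{-\mathbf A\cdot\mathbf z}-1)=0 . \tag{B3}
$$

Fix a node $j$ linked to $i$. At most one neighbor of $i$ is a contact, and $\mathsf C$ is invertible. We can therefore choose a sequence of $q\in\mathbb Z^L$ along which $\phi_i-\phi_j\to+\infty$, while the potential differences on the other links of $i$ stay bounded. In Eq. (B3), $\psi$ then diverges only for the hop of a hole from $i$ to $j$. Since $\mathbf z$ takes finitely many values, $\mathbf A\cdot\mathbf z$ must eventually vanish for this hop. The same holds for any fixed number $N$ of successive such hops.

Write $\mathbf A\cdot\mathbf f=-\vartheta\cdot q+O(1)$, and extend $\vartheta$ to the contacts by $\vartheta_\alpha=A_\alpha$ and $\vartheta_E=0$. Summing over the $N$ hops gives $N(\vartheta_i-\vartheta_j)=O(1)$, with a bound independent of $N$. Hence $\vartheta_i=\vartheta_j$ on every link, and connectedness implies $\mathbf A=0$. This completes the proof of the Proposition. ∎

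## Appendix C: Spectral analysis

### 1. The evolution operator

We work on the space $\ell^2$ of square-summable functions of $x$, with the bilinear pairing $(v,v')=\sum_xv(x)v'(x)$. Define $H_{\boldsymbol\lambda}=W-S_{\boldsymbol\lambda}$, where

$$
(S_{\boldsymbol\lambda}v)(x)=\sum_{\tau:x\to x'}\sqrt{w_\tau w_{\bar\tau}}\;e^{(\mathbf A/2-\boldsymbol\lambda)\cdot\mathbf z_\tau}\,v(x').
$$

Transposition gives the Lebowitz–Spohn symmetry [1], $H_{\boldsymbol\lambda}^{\rm T}=H_{\mathbf A-\boldsymbol\lambda}$.

We have

$$
\sqrt{\psi(u)\psi(-u)}=\frac{u/2}{\sinh(u/2)}\le1 .
$$

Thus $\sqrt{w_\tau w_{\bar\tau}}\le K(1+|x'|)$ for hops, and the same bound holds for the reactions. The number of transitions into or out of a state is bounded. By Eq. (A1), $\|S_{\boldsymbol\lambda}v\|\le K\|W^{1/2}v\|$, and therefore $\|S_{\boldsymbol\lambda}e^{-tW}\|\le Kt^{-1/2}$. These bounds are locally uniform in $\boldsymbol\lambda\in\mathbb C^d$.

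In the Dyson series

$$
e^{-tH_{\boldsymbol\lambda}}=\sum_{N\ge0}\ \int_{t_0+\dots+t_N=t}e^{-t_0W}S_{\boldsymbol\lambda}e^{-t_1W}\cdots S_{\boldsymbol\lambda}e^{-t_NW}, \tag{C1}
$$

the $N$th term consequently has norm at most $(Kt)^{N/2}/\sqrt{N!}$. The series converges in norm and is entire in $\boldsymbol\lambda$. Its sum is compact for $t>0$, because $e^{-t_0W}$ is compact for $t_0>0$.

The matrix elements of Eq. (C1) are sums over trajectories. By Eq. (5) and nonexplosion,

$$
e^{-tH_{\boldsymbol\lambda}}(x,y)=\sqrt{\frac{\mathcal P_{\rm eq}(x)}{\mathcal P_{\rm eq}(y)}}\ \mathbb E_x\big[e^{-\boldsymbol\lambda\cdot\mathbf Z};\,X_t=y\big]. \tag{C2}
$$

Hence

$$
G_t(\boldsymbol\lambda)=(a,e^{-tH_{\boldsymbol\lambda}}b),\qquad a=\mathcal P_{\rm st}/\sqrt{\mathcal P_{\rm eq}},\qquad b=\sqrt{\mathcal P_{\rm eq}}.
$$

These vectors belong to $\ell^2$, with $(a,b)=(b,b)=1$ and $(a,a)=e^{\mathcal D}$.

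### 2. The leading eigenvalue

For real $\boldsymbol\lambda$, the operator $T_{\boldsymbol\lambda}=e^{-H_{\boldsymbol\lambda}}$ is compact and has strictly positive entries. By the Perron–Jentzsch theorem [22], its spectral radius $e^{-Q(\boldsymbol\lambda)}$ is an algebraically simple eigenvalue, with a strictly positive eigenvector $v_{\boldsymbol\lambda}$. All other eigenvalues have smaller modulus. Transposition shows that $Q(\boldsymbol\lambda)=Q(\mathbf A-\boldsymbol\lambda)$ and that the left eigenvector is $v_{\mathbf A-\boldsymbol\lambda}$.

An isolated simple eigenvalue of an analytic family is analytic, as is its projector, and the spectral gap persists under small perturbations [23]. This gives Eq. (14), with

$$
g(\boldsymbol\lambda)=\frac{(a,v_{\boldsymbol\lambda})\,(v_{\mathbf A-\boldsymbol\lambda},b)}{(v_{\mathbf A-\boldsymbol\lambda},v_{\boldsymbol\lambda})}>0 .
$$

Conservation of probability gives $v_0=b$, and stationarity gives $v_{\mathbf A}=a$. Therefore

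$$
g(0)=1,\qquad g(\mathbf A)=e^{\mathcal D}. \tag{C3}
$$

The value $Q(\boldsymbol\lambda)$ is also the decay rate of the element $(\emptyset,\emptyset)$ of Eq. (C2). Since $\mathbf Z=\mathbf Z^0$ on closed paths, it does not depend on $\mathbf f$.

### 3. Complex counting parameters

Let $\boldsymbol\lambda$ range over a compact subset of $\mathbb R^d$, and let $\boldsymbol\omega\in[-\pi,\pi]^d$. By Eq. (C2), $|T_{\boldsymbol\lambda+i\boldsymbol\omega}(x,y)|\le T_{\boldsymbol\lambda}(x,y)$. Moreover,

$$
T_{\boldsymbol\lambda+i\boldsymbol\omega}(\emptyset,\emptyset)=\sum_{\mathbf Z}P_\emptyset(\mathbf Z)\,e^{-(\boldsymbol\lambda+i\boldsymbol\omega)\cdot\mathbf Z},
$$

where $P_\emptyset(\mathbf Z)>0$ is the probability (11) at $t=1$. Combine the term $\mathbf Z=0$ with the term in which $\mathbf Z$ is the unit vector along the component of $\boldsymbol\omega$ of largest modulus. This shows that

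$$
|T_{\boldsymbol\lambda+i\boldsymbol\omega}(\emptyset,\emptyset)|\le T_{\boldsymbol\lambda}(\emptyset,\emptyset)-k|\boldsymbol\omega|^2 .
$$

Thus $T_{\boldsymbol\lambda+i\boldsymbol\omega}$ is dominated entrywise by the matrix obtained from $T_{\boldsymbol\lambda}$ by lowering one diagonal entry by $k|\boldsymbol\omega|^2$. We take $k$ so small that perturbation theory applies for all $\boldsymbol\omega$ in the cube. To first order, the leading eigenvalue is lowered by

$$
k|\boldsymbol\omega|^2\,\frac{v_{\mathbf A-\boldsymbol\lambda}(\emptyset)\,v_{\boldsymbol\lambda}(\emptyset)}{(v_{\mathbf A-\boldsymbol\lambda},v_{\boldsymbol\lambda})},
$$

and the fraction is bounded away from zero on the compact set. Entrywise domination passes to powers and to operator norms. With a new constant $k$, we obtain

$$
\|e^{-tH_{\boldsymbol\lambda+i\boldsymbol\omega}}\|\le K\,e^{-tQ(\boldsymbol\lambda)-kt|\boldsymbol\omega|^2}. \tag{C4}
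$$

For small $\boldsymbol\omega$, Eq. (C4) implies $\operatorname{Re}Q(\boldsymbol\lambda+i\boldsymbol\omega)\ge Q(\boldsymbol\lambda)+k|\boldsymbol\omega|^2$. The Hessian $Q''$ is therefore negative definite.

The spectral radius of a nonnegative matrix is at least any diagonal entry. Hence $Q(\boldsymbol\lambda)\le\boldsymbol\lambda\cdot\mathbf Z-\ln P_\emptyset(\mathbf Z)$ for every $\mathbf Z\in\mathbb Z^d$, and so $Q(\boldsymbol\lambda)/|\boldsymbol\lambda|\to-\infty$. For each $\mathbf j$, the function $Q(\boldsymbol\lambda)-\boldsymbol\lambda\cdot\mathbf j$ then has a unique maximizer $\boldsymbol\lambda(\mathbf j)$. It is analytic in $\mathbf j$ by the inverse function theorem. This proves Theorem 2(i).

### 4. Fourier inversion

For $|\mathbf Z|\le Rt$, take $\boldsymbol\lambda=\boldsymbol\lambda(\mathbf Z/t)$, which stays in a compact set. Then

$$
P(\mathbf Z,t)=\int_{[-\pi,\pi]^d}\frac{d\boldsymbol\omega}{(2\pi)^d}\;e^{(\boldsymbol\lambda+i\boldsymbol\omega)\cdot\mathbf Z}\,G_t(\boldsymbol\lambda+i\boldsymbol\omega).
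$$

By Eq. (C4), the region outside a small ball around $\boldsymbol\omega=0$ has an exponentially small relative contribution. Inside the ball, we insert Eq. (14). The term of the exponent that is linear in $\boldsymbol\omega$ vanishes, since $\mathbf Z=t\nabla Q(\boldsymbol\lambda)$. After rescaling $\boldsymbol\omega$ by $t^{-1/2}$, the corrections of order $t^{-1/2}$ to the Gaussian integrand are odd and integrate to zero. Thus, uniformly,

$$
P(\mathbf Z,t)=\frac{g(\boldsymbol\lambda)\,e^{\boldsymbol\lambda\cdot\mathbf Z-tQ(\boldsymbol\lambda)}}{\sqrt{(2\pi t)^d\det[-Q''(\boldsymbol\lambda)]}}\,[1+O(1/t)] . \tag{C5}
$$

The symmetry of $Q$ gives $\boldsymbol\lambda(-\mathbf j)=\mathbf A-\boldsymbol\lambda(\mathbf j)$ and $Q''(\mathbf A-\boldsymbol\lambda)=Q''(\boldsymbol\lambda)$. Dividing Eq. (C5) by its counterpart for $-\mathbf Z$ proves (ii). Since $\boldsymbol\lambda(\mathbf J)=0$, statement (iii) follows from Eq. (C3). ∎

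### 5. Dependence on the voltages

A change $\delta\mathbf A$ of the contact potentials shifts each $u$ by a linear function of $\delta\mathbf A$ that does not depend on the state. It leaves $\mathbf z_\tau$ unchanged. The logarithmic derivative

$$
\frac{\psi'(u)}{\psi(u)}=\frac1u-\frac1{1-e^{-u}}
$$

is analytic and bounded in the strip $|\operatorname{Im}u|\le1$. The same is true for the logarithmic derivative of $\sqrt{\psi(u)\psi(-u)}=e^{u/2}\psi(u)$.

For small complex $\delta\mathbf A$, every rate and every term of $S_{\boldsymbol\lambda}$ is therefore multiplied by an analytic factor $1+O(|\delta\mathbf A|)$, uniformly in $x$. In particular, $\operatorname{Re}W$ stays above half its original value. The bounds on the series (C1) remain valid, so $T_{\boldsymbol\lambda}$ is jointly analytic in $(\boldsymbol\lambda,\mathbf A)$ in operator norm. Its simple leading eigenvalue is then jointly analytic as well, which proves Theorem 3. ∎
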